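# Self-selection regression with unknown noise: faster algorithms and a nearly matching lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaitonde and Mossel recover $k$ regressors from $z=\max_j(w_j\cdot x+\eta_j)$ under arbitrary unknown subgaussian noise, in time exponential in $k$. Zhou recently achieved polynomial time when the noise is Gaussian with a known equicorrelated covariance. Under the original assumptions, we reduce the exponential term to $k^{O(\log k)}$. We also show that statistical-query algorithms need complexity $k^{\Omega(\log k/\log\log k)}$. For a broad nonparametric class of unknown noise laws, which contains Zhou's model, we obtain polynomial time with a number of samples linear in the dimension.

## 1. Results

We observe independent copies of $(x,z)$, where
$$x\sim N(0,I_n),\qquad z=\max_{j\le k}\,(w_j\cdot x+\eta_j),\qquad k\ge2 .$$
The noise vector $\eta$ is independent of $x$ and has an unknown law. Following [GM], assume:

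* **(A1)** $|\langle w_i,w_j\rangle|\le\|w_j\|^2-\Delta^2$ for all $i\ne j$.
* **(A2)** $\|w_j\|\le B$ and $\mathbb E e^{\eta_j^2/B^2}\le2$ for all $j$.

[GM] also assume that the noise is centered. Our algorithms do not need this. To *recover* the model is to estimate every $w_j$ and every intercept $\mathbb E\eta_j$ within $\varepsilon\in(0,1)$, up to permutation, with probability $0.9$. Repetition boosts the probability as usual.

The parameters $B,\Delta$ are fixed. Throughout, $c,C$ denote absolute constants, and $O(\cdot)$ hides factors polynomial in $B/\Delta$. Time is counted in real arithmetic, including eigendecompositions, Gaussian sampling, and evaluation of $\exp$ and the normal distribution function $\Phi$.

### Previous results

| Source | Noise | Time |
|---|---|---|
| Cherapanamjeri et al. [CDIZ] | $N(0,I_k)$ | $\mathrm{poly}(n)\exp(\mathrm{poly}(1/\varepsilon)\tilde O(k))$ |
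| Gaitonde–Mossel [GM] | unknown, centered, (A2) | $\mathrm{poly}(n,k,1/\varepsilon)+O(\log k/\varepsilon)^{O(k)}$ |
| Kalavasis–Mehrotra–Zhou [KMZ] | $N(0,I_k)$ | $\mathrm{poly}(n,k,1/\varepsilon)+(k\log k)^{O(k)}$ |
| Zhou [Zho] | Gaussian with unit variances, one known correlation and bounded intercepts | $(nk/\varepsilon)^{O(1)}$ |

The algorithm of [GM] uses $\tilde O(n)\,\mathrm{poly}(k,1/\varepsilon)$ samples. To my knowledge, every earlier algorithm for an unknown noise law takes time exponential in $k$.

### New results

**Theorem 1 (arbitrary noise).** Under (A1) and (A2), the model can be recovered:

* **(a)** in time $n^C(k/\varepsilon)^{O(1)}+k^{O(\log k)}$, from $n(k/\varepsilon)^{O(1)}+k^{O(\log k)}$ samples;
* **(b)** in time $n^C(k/\varepsilon)^{O(1)}+2^{O(k)}$, from $n(k/\varepsilon)^{O(1)}$ samples.

**Theorem 2 (polynomial time).** There is an absolute $c_0>0$ with the following property. Assume (A1), (A2) and
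$$\eta_j=\xi+\zeta_j+\nu_j .$$
Here the scalars $\xi,\zeta_1,\dots,\zeta_k$ and the vector $\nu$ are mutually independent, and all their laws are unknown. Suppose the scalars satisfy the subgaussian bound in (A2), and
$$\Pr\big(\|\nu\|_\infty>B\sqrt{\log 4k}+u\big)\le2e^{-u^2/\sigma^2}\quad(u\ge0),\qquad \sigma=c_0\Delta^6/B^5 .$$
Then the model can be recovered in time $n^C(k/\varepsilon)^{O(1)}$ from $n(k/\varepsilon)^{O(1)}$ samples.

One algorithm therefore handles all of the following:

* independent noise with arbitrary marginals;
* max-affine regression with arbitrary subgaussian noise;
* arbitrarily dependent noise that is bounded or $\sigma$-subgaussian;
* Zhou's model, without knowing the correlation.

**Theorem 3 (lower bound).** There are absolute constants $B,\Delta,\varepsilon,c>0$ such that the following holds for all large odd $k$ and $n=(k+1)/2$. Any statistical-query algorithm that recovers every model with centered noise satisfying (A1) and (A2) uses at least $k^{c\log k/\log\log k}$ queries, or tolerance at most $k^{-c\log k/\log\log k}$.

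A statistical query [Kea] is a function $q(x,z)\in[-1,1]$. The oracle returns $\mathbb Eq$ up to the tolerance. Our algorithms use the data only through estimates of expectations. For such algorithms, the exponent in Theorem 1(a) is optimal up to a factor $\log\log k$, and Theorem 2 cannot extend to all noise laws.

I do not obtain polynomial sample size and quasipolynomial time simultaneously for arbitrary noise. That question remains open.

**Credit for ideas.** Spectral dimension reduction comes from [CDIZ], and isolating a regressor by moving $x$ in its direction comes from [GM]. Implicit tensor projection is due to Liu and Li [LL] and was developed in [DK]. Zhou [Zho] applied it to large responses and peeled off regressors already found. Random tensor contractions are used to find directions in [DDWZ, Zhe], and Lemma 7 is related to the sequential decoder of [Zhe].

## 2. Reductions

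Divide $z$ by $B$. Then (A1) and (A2) hold with $B=1$ and separation $\kappa=\Delta/B$, so $\kappa\le\|w_j\|\le1$. Put $L=\log4k$ and $\bar w_j=w_j/\|w_j\|$, and let $I$ be the maximizing index. We have $|\mathbb E\eta_j|\le1$. The inequality $a|\eta_j|\le a^2/4+\eta_j^2$ gives
$$\mathbb Ee^{a|z|}\le e^{L+a^2}\qquad(a\ge0).\tag{1}$$

Unless stated otherwise, expectations are estimated by median of means on fresh samples. The cost is logarithmic in the inverse failure probability, so we suppress routine union bounds. Write $\mathbb E_u$ for expectation when $x\sim N(u,I_n)$. It is estimated using the weight $e^{u\cdot x-\|u\|^2/2}$, whose $L^4$ norm is $e^{3\|u\|^2/2}$.

For convex $f$ on a line, $(e^f)''\ge(f')^2e^f$ as measures. Fix $\eta$ and integrate by parts twice in each direction. For all vectors $a,u$ this gives
$$\mathbb E_u\big[e^{z-a\cdot x}\big((x-u)(x-u)^\top-I_n\big)\big]\succeq\mathbb E_u\big[e^{z-a\cdot x}(w_I-a)(w_I-a)^\top\big].\tag{2}$$

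If $v$ is a unit vector with $\|v-\bar w_j\|\le\kappa^2/4$, then $v\cdot(w_j-w_i)\ge\kappa^2/2$ for $i\ne j$. For $u=Rv$, subgaussian tails and a union bound give
$$\Pr\nolimits_u(I\ne j)+\big(\mathbb E_u|z-w_j\cdot x-\eta_j|^4\big)^{1/4}\le Cke^{-c\kappa^4R^2}.\tag{3}$$

**Lemma 4 (dimension reduction).** From $n(k/\varepsilon_1)^{O(1)}$ samples one can find, with probability $0.99$, a subspace of dimension at most $k$ that is within $\varepsilon_1$ of every $w_j$.

*Proof.* The matrix $M=\mathbb E[e^z(xx^\top-I_n)]$ vanishes on the orthogonal complement of the regressors, so its rank is at most $k$. By (2), $M\succeq\sum_jc_jw_jw_j^\top$, where $c_j=\mathbb E[e^z\mathbf 1_{I=j}]$. Take $u=R\bar w_j$ with a suitable $R=O(\sqrt L)$. Then (3), Cauchy–Schwarz and (1) give
$$\tfrac14\le\Pr\nolimits_u(I=j)^2\le c_j\,\mathbb Ee^{-z+2u\cdot x-R^2}\le c_jk^{O(1)} .$$

Replacing $e^z$ by $\min(e^z,K)$ changes $M$ by at most $C\sqrt k/K$ in operator norm. Take $K=C\sqrt k/\delta$. By Bernstein's inequality and a net of the sphere, $CnK^2/\delta^2$ samples give an empirical matrix within $\delta$ of $M$.

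Every unit $v$ orthogonal to its top $k$ eigenvectors satisfies $c_j(v\cdot w_j)^2\le v^\top Mv\le2\delta$. Choose $\delta=\varepsilon_1^2k^{-O(1)}$. ∎

Project $x$ and the regressors onto this subspace, and absorb the discarded part of each $w_j\cdot x$ into $\eta_j$. The new noise is independent of the projected covariate. After rescaling by $2$ and dividing $\kappa$ by $3$, the normalized assumptions hold again.

So from now on the dimension is $d\le k$. We take $\varepsilon_1=\varepsilon k^{-O(1)}$, with the exponent chosen last.

**Lemma 5 (refinement and certification).** Given a unit vector $v$ and $\delta\in(0,1)$, a procedure using $(k/\delta)^{O(1)}$ time and samples either rejects or outputs a vector $a$. With high probability:

1. Any output is within $\delta$ of some regressor.
2. If $\|v-\bar w_j\|\le\kappa^2/4$, it outputs estimates of $w_j$ and $\mathbb E\eta_j$ that are accurate to $\delta$.

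*Proof.* Let $\alpha=(\kappa\delta/k)^C$, $R=C\kappa^{-2}\sqrt{\log(k/\alpha)}$ and $u=Rv$. Let $a$ estimate $\mathbb E_u[z(x-u)]$ within $\alpha$, and reject if $\|a\|>2$. Then estimate
$$Z=\mathbb E_ue^{z-a\cdot x},\qquad Y=\mathbb E_u\big[e^{z-a\cdot x}(\|x-u\|^2-d)\big]$$
within $\alpha$. Accept if $\hat Z\ge1/4$ and $\hat Y\le\delta^2/10$. The trace of (2) gives $Y\ge Z\min_j\|w_j-a\|^2$, which proves the first claim.

In the second case, $\mathbb E_u[(w_j\cdot x+\eta_j)(x-u)]=w_j$, so (3) gives $\|a-w_j\|\le2\alpha$. Under $\mathbb E_u$, the variable $z-a\cdot x-\eta_j$ therefore has $L^4$ norm at most $C\alpha R$.

Also $\|e^{z-a\cdot x}\|_4\le Ck$, because $(w_i-a)\cdot u\le2\alpha R\le1$ for every $i$. Hence $\|e^{z-a\cdot x}-e^{\eta_j}\|_2\le Ck\alpha R$. Since $\mathbb Ee^{\eta_j}\ge1/e$ and $\eta_j$ is independent of $x$, the test accepts. Finally, $\mathbb E_u[z-a\cdot x]$ is within $C\alpha R$ of the intercept. ∎

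It now suffices to produce a list containing a $\kappa^2/4$-approximation of each $\bar w_j$. Given such a list:

1. Run Lemma 5 on every list element with $\delta=\kappa^3/16$. By a union bound, the same two batches of samples serve the whole list.
2. Cluster the outputs. This is unambiguous because the regressors are $\kappa$-separated.
3. For one $a$ in each cluster, rerun the lemma with $v=a/\|a\|$ and the final accuracy.

Taking the list to be a net of the sphere proves **Theorem 1(b)**.

## 3. Finding directions

Let $h_s$ be the orthonormal Hermite polynomials. Define the Hermite tensor
$$H_s(x)=\mathbb E_g(x+\mathrm ig)^{\otimes s}/\sqrt{s!},\qquad g\sim N(0,I_d).$$
Tensor norms are Frobenius norms. We use the following standard facts, where $v$ is a unit vector:

* $\|\langle H_s,q\rangle\|_2\le\|q\|$, and hence $\|\mathbb E[FH_s]\|\le\|F\|_2$.
* $\mathbb E[\psi(v\cdot x)H_s]=\mathbb E[(\psi h_s)(v\cdot x)]\,v^{\otimes s}$.
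* $e^{Rv\cdot x-R^2/2}=\sum_sR^s\langle H_s,v^{\otimes s}\rangle/\sqrt{s!}$.
* (Hypercontractivity.) A polynomial $P$ of degree $s$ satisfies $\|P\|_b\le(b-1)^{s/2}\|P\|_2$ for $b\ge2$.

Fix
$$\theta=\kappa^3/16,\qquad\beta=\theta/6,\qquad m=\lceil400L/\theta^2\rceil .$$

A *chain of width $D$* is a sequence of subspaces $U_0=\mathbb R$ and $U_s\subseteq U_{s-1}\otimes\mathbb R^d$ for $s\le m$, each of dimension at most $D$. We store an orthonormal basis of $U_s$ in the product basis of $U_{s-1}\otimes\mathbb R^d$. The chain *captures* $w$ if
$$\operatorname{dist}(w^{\otimes s},U_s)\le(\theta\beta)^m\quad\text{for all }s\le m .$$

For $q\in U_s$, the following tensor-train operations are done one level at a time, in time $\mathrm{poly}(D,d,m)$:

* contracting factors of $q$ with vectors;
* computing the $d\times d$ Gram matrix of a remaining factor;
* computing the chain $(P^{\otimes s}U_s)_s$ for a projection $P$.

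In particular, we can evaluate $\operatorname{Re}\langle q,(x+\mathrm ig)^{\otimes s}\rangle/\sqrt{s!}$. Its conditional mean is $\langle H_s(x),q\rangle$. Its $L^2$ norm is at most $2^{s/2}\|q\|$, so its $L^4$ norm is at most $6^{s/2}\|q\|$. For unit $q$, we can therefore estimate $\mathbb E[F\langle H_s,q\rangle]$ within $\tau$ from about $6^s\|F\|_4^2/\tau^2$ samples. The same holds for $q\otimes q'$, with $2s$ in place of $s$.

The next lemma shows that every direction correlated with a regressor is visible at degree at most $m$, whatever the noise.

**Lemma 6.** Let $T_s=\mathbb E[e^{\sqrt Lz}H_s(x)]$ and $K_0=e^{5L/2}$. Then $\|T_s\|\le K_0$. If $v$ is a unit vector with $v\cdot w_j\ge\theta$ for some $j$, then $|\langle T_s,v^{\otimes s}\rangle|\ge4K_0\beta^s$ for some $1\le s\le m$.

*Proof.* The norm bound follows from (1). Put $R=6\sqrt L/\theta$. By Jensen's inequality and $z\ge w_j\cdot x+\eta_j$,
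$$\sum_s\frac{R^s}{\sqrt{s!}}\langle T_s,v^{\otimes s}\rangle=\mathbb E_{Rv}e^{\sqrt Lz}\ge e^{6L-\sqrt L}.$$
Cauchy–Schwarz gives $\sum_sa^s/\sqrt{s!}\le\sqrt2e^{a^2}$. Also $R^s/\sqrt{s!}\le2^{-s}$ for $s>m\ge4eR^2$. If the conclusion failed, the left side would be at most
$$K_0\big(4\sqrt2e^{\beta^2R^2}+1\big)\le7e^{7L/2}.$$
This is a contradiction because $L\ge\log8$. ∎

**Lemma 7 (decoding).** Let $T\ne0$ have order $s$, and let $v$ be a unit vector with $|\langle T,v^{\otimes s}\rangle|\ge\beta^s\|T\|$. Consider this procedure:

1. Choose $\ell\in\{0,\dots,s-1\}$ uniformly, and contract the first $\ell$ factors of $T$ with independent standard Gaussian vectors.
2. Let $\rho$ be the Gram matrix of the next factor, normalized to have trace one.
3. Output the span $Y$ of the eigenvectors of $\rho$ with eigenvalue at least $\beta^2/8$.

Then $\dim Y\le8/\beta^2$. With probability at least $e^{-Cs/\beta^2}$, we have $\|P_Yv\|^2\ge\beta^2/8$.

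*Proof.* Write $T(g)$ for contraction of the first factor with $g$. Call a nonzero tensor *good* if it satisfies the hypothesis for its own order. Call it *terminal* if $\|T(v)\|\ge\beta\|T\|/2$.

A good tensor of order one is terminal. For a terminal tensor, $\beta^2/4\le v^\top\rho v\le\|P_Yv\|^2+\beta^2/8$, which is the desired conclusion.

Suppose $T$ is good but not terminal, and write $g=g_1v+g_\perp$. By symmetry and Markov's inequality, the following both hold with probability at least $1/4$:
$$\langle T(g_\perp),v^{\otimes(s-1)}\rangle\,\langle T,v^{\otimes s}\rangle\ge0,\qquad\|T(g_\perp)\|\le2\|T\| .$$
Independently, $g_1\ge4/\beta$ with probability at least $e^{-C/\beta^2}$. On these events,
$$\|T(g)\|\le(g_1\beta/2+2)\|T\|\le g_1\beta\|T\|,\qquad|\langle T(g),v^{\otimes(s-1)}\rangle|\ge g_1\beta^s\|T\| .$$
So $T(g)$ is good. Iterating, we reach a terminal tensor with probability at least $e^{-Cs/\beta^2}$. The choice of $\ell$ matches it with probability $1/s$. ∎

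**Proposition 8.** Given a chain of width $D$, one can compute a list of $k^{O(1)}$ unit vectors using $D^Ck^{O(1)}$ time and samples. With high probability, the list contains a $\kappa^2/4$-approximation of $\bar w_j$ for every captured $w_j$.

*Proof.* Start with $V=\{0\}$ and repeat the following $J=\lceil16\beta^{-2}\log(1/\theta)\rceil$ times:

1. Choose $s\in\{1,\dots,m\}$ uniformly, and let $U'=P_{V^\perp}^{\otimes s}U_s$.
2. Estimate $P_{U'}T_s$ within $K_0\beta^m$, obtaining $\hat T\in U'$.
3. Apply the procedure of Lemma 7 to $\hat T$, and replace $V$ by $V+Y$.

Then output a $\kappa^2/8$-net of the unit sphere of $V$. Note that $\dim V=O(1)$.

Suppose $w_j$ is captured and $w'=P_{V^\perp}w_j$ has norm at least $\theta$. The vector $v=w'/\|w'\|$ satisfies $v\cdot w_j\ge\theta$ and $\operatorname{dist}(v^{\otimes s},U')\le\beta^m$. For the order $s$ supplied by Lemma 6,
$$|\langle\hat T,v^{\otimes s}\rangle|\ge2K_0\beta^s\ge\beta^s\|\hat T\| .$$
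So with probability $k^{-O(1)}$, the round multiplies $\operatorname{dist}(w_j,V)^2$ by at most $1-\beta^2/8$.

Since $J=O(1)$, we end with $\operatorname{dist}(w_j,V)\le\theta$ with probability $k^{-O(1)}$. In that case $\bar w_j$ is within $2\theta/\kappa=\kappa^2/8$ of the unit sphere of $V$. Repeat the whole procedure $k^{O(1)}$ times. ∎

The full chain $U_s=(\mathbb R^d)^{\otimes s}$ captures every vector and has width $k^{O(\log k)}$. This proves **Theorem 1(a)**.

## 4. Polynomial time

Assume the hypotheses of Theorem 2.

**Proposition 9.** There is $\delta_0=k^{-O(1)}$ with the following property. Suppose we are given $\hat w_i$ with $\|\hat w_i-w_i\|\le\delta_0$ for all $i$ in a set $A\subsetneq[k]$. Then, using $k^{O(1)}$ time and samples, we can compute a chain of width $k^{O(1)}$ that with high probability captures some $w_j$ with $j\notin A$.

**Theorem 2** follows. Start from $A=\emptyset$. In each round, apply Propositions 9 and 8, and then Lemma 5 at accuracy $\delta_0$. Each round finds a new regressor. Errors do not accumulate, because Lemma 5 certifies each estimate separately. After at most $k$ rounds, refine to the final accuracy.

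To prove Proposition 9, we list polynomially many computable features. Some combination of them is close to a sum of ridge functions whose even Hermite coefficients are positive. The algorithm never needs to find this combination, which is why it needs no knowledge of the noise.

### 4.1 A positive decomposition

Let $\lambda=\sqrt L\,(2/\kappa)^{C_1}$ for a sufficiently large constant $C_1$. Require $\delta_0\le\kappa^3/16$, and set
$$t=16\lambda/\kappa^2,\qquad r=\lceil C\kappa^{-6}\rceil,\qquad\gamma=e^{-t^2/\kappa^2-\lambda^2}=k^{-O(1)},$$
$$\varphi(y)=e^{\lambda y}\,\Phi\big(\sqrt r(y-t)\big),\qquad\mathcal P=\{x:\hat w_i\cdot x\le t-4\lambda\ \text{for all }i\in A\}.$$

Let $\nu'$ be $\nu$ clipped coordinatewise at $\pm\kappa^3\lambda/20$. Put $y_j=w_j\cdot x+\zeta_j+\nu_j'$, $z'=\max_jy_j$ and $z_A=\max_{i\in A}y_i$. If $A$ is empty, set $\varphi(z_A)=0$. Let $\mu_j=\mathbb E\varphi(y_j)$ and $\mu=\max_{j\notin A}\mu_j$. Define $W$ and $\mathrm{Err}$ by
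$$W:=\mathbf 1_{\mathcal P}\big(\varphi(z')-\varphi(z_A)\big)=\sum_{j\notin A}\varphi(y_j)-\mathrm{Err}.$$

**Lemma 10.** For every $j\notin A$ and $s\le m$:

1. $\mu_j\ge e^{-t^2/\kappa^2}$.
2. $\mathbb E[\varphi(y_j)h_{2s}(\bar w_j\cdot x)]\ge\mu_j/2$.
3. $|\mathbb E[\mathrm{Err}\cdot P(x)]|\le(C\kappa^{-12})^me^{-c\kappa^6\lambda^2}\mu$ whenever $\deg P\le2m$ and $\|P\|_2\le1$.

*Proof.* Write $a=\|w_j\|\in[\kappa,1]$ and $x=g\bar w_j+x_\perp$.

*Part 1.* We have $\Pr(\zeta_j\ge-2)\ge1/2$. If $\zeta_j\ge-2$ and $ag\ge t+\lambda$, then $\varphi(y_j)\ge1/2$. Since $2\lambda=\kappa^2t/8$,
$$\mu_j\ge c\exp\big(-(1+\kappa^2/8)^2t^2/2a^2\big)\ge e^{-t^2/\kappa^2}.\tag{4}$$

*Part 2.* Let $Q_j$ be the probability law with density $\varphi(y_j)/\mu_j$. Under $Q_j$:

* $g$ stochastically dominates $N(\lambda a,1)$, because $e^{-\lambda y}\varphi(y)$ is increasing;
* $\zeta_j$ stochastically dominates its original law;
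* $x_\perp$ and the $\zeta_i$ with $i\ne j$ keep their laws.

The zeros of $h_{2s}$ lie in $[-2\sqrt{2s},2\sqrt{2s}]$. Hence $h_{2s}\ge-(16e)^s$ everywhere, and $h_{2s}\ge1$ beyond $3\sqrt{2s}$. Since $\lambda\kappa\ge6\sqrt{2m}$,
$$\mathbb E_{Q_j}h_{2s}(g)\ge1-e^{-9m}\big(1+(16e)^m\big)\ge\tfrac12 .$$

*Part 3.* Because $\varphi$ is increasing and nonnegative, $0\le\mathrm{Err}\le\sum_{j\notin A}\varphi(y_j)$. Bonferroni's inequality also gives
$$\mathrm{Err}\le\sum_{j\notin A}\Big(\mathbf 1_{\mathcal P^c}\varphi(y_j)+\sum_{i\ne j}\min\{\varphi(y_i),\varphi(y_j)\}\Big).\tag{5}$$

Put $t'=(1+\kappa^2/2)t$. A Chernoff bound gives $\mathbb E[\varphi(y_j);\,ag>t']\le\exp(4\lambda t-t'^2/2a^2)$. Dividing by (4),
$$Q_j(ag>t')\le C\exp(4\lambda t-3\kappa^2t^2/8)=Ce^{-\kappa^2t^2/8}.$$
So outside an event of $Q_j$-probability $Cke^{-c\kappa^6\lambda^2}$, both of the following hold:

* $\lambda\kappa/2\le g\le t'/a$;
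* each of $-\zeta_j$, $\zeta_i$, $w_i\cdot x_\perp$ (for $i\ne j$) and $\hat w_i\cdot x_\perp$ (for $i\in A$) is at most $\kappa^3\lambda/20$.

By (A1), $w_i\cdot\bar w_j\le a-\kappa^2\le(1-\kappa^2)a$. On this good event we therefore have $y_j-y_i\ge\kappa^3\lambda/4$, so $\varphi(y_i)\le e^{-\kappa^3\lambda^2/4}\varphi(y_j)$. We also have $x\in\mathcal P$, because
$$\hat w_i\cdot x\le(1-\kappa^2)t'+2\delta_0t/\kappa+\lambda/20\le t-4\lambda .$$
Thus (5) yields $\|\mathrm{Err}\|_1\le e^{-c\kappa^6\lambda^2}\mu$.

Moreover, $\|\mathrm{Err}\|_2\le e^{C\lambda^2}\le e^{C\lambda^2/\kappa^6}\mu$. By Hölder's inequality and hypercontractivity, for $b\ge2$,
$$\mathbb E|\mathrm{Err}\cdot P|\le b^m\|\mathrm{Err}\|_1^{1-2/b}\|\mathrm{Err}\|_2^{2/b}.$$
Take $b=C\kappa^{-12}$. ∎

### 4.2 Features that do not depend on the noise

For parameters $\Omega,H=O(\sqrt L)$ and $N=O(L)$, let $\mathcal F$ consist of the following functions of a sample:

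* $\mathbf 1_{\mathcal P}(x)\,e^{(\lambda+l\Omega/N)z}$, for $0\le l\le N$;
* $\mathbf 1_{\mathcal P}(x)\,\varphi\big(\min_{i\in S}(\hat w_i\cdot x+a_i)\big)$, for $S\subseteq A$ with $1\le|S|<r$ and $a_i\in\delta_0\mathbb Z\cap[-H,H]$.

There are $k^{O(1)}$ features, and each has $L^4$ norm $k^{O(1)}$.

**Lemma 11.** The parameters can be chosen, depending only on $k$ and $\kappa$, so that there are reals $\alpha_F$ with $\sum_F|\alpha_F|\le k^{O(1)}$ and
$$\Big\|\mathbb E[W\mid x]-\sum_{F\in\mathcal F}\alpha_F\,\mathbb E[F\mid x]\Big\|_2\le C\gamma .$$

*Proof.* **The term $\mathbf 1_{\mathcal P}\varphi(z')$.** Let $z^\circ=\max_j(w_j\cdot x+\zeta_j+\nu_j)$. Clipping changes $\nu$ with probability at most $2\exp(-c\lambda^2/(c_0^2\kappa^6))$. Both $\varphi(z^\circ)$ and $\varphi(z')$ have $L^4$ norm at most $e^{C\lambda^2}$. So $\|\varphi(z^\circ)-\varphi(z')\|_2\le\gamma$ when $c_0$ is small.

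We now approximate $\varphi$ by real exponentials, starting from
$$\Phi\big(\sqrt r(y-t)\big)=\frac12+\frac1\pi\int_0^\infty e^{-\omega^2/2r}\,\frac{\sin\omega(y-t)}{\omega}\,d\omega .$$
For $\Omega^2\ge r+L$, restricting the integral to $[e^{-\Omega^2},\Omega]$ costs at most $e^{-\Omega^2/2r}+e^{-\Omega^2}|y-t|$.

For each remaining $\omega$, interpolate $u\mapsto e^{uy}$ at the nodes $l\Omega/N$ and evaluate at $u=\mathrm i\omega$. The Lagrange weights have total absolute value at most
$$\sum_l\frac{(2N)^N}{l!\,(N-l)!}\le(4e)^N .$$
By the Hermite–Genocchi formula, the interpolation error is at most $(2\Omega|y|)^{N+1}e^{\Omega|y|}/(N+1)!$. We have $\|z^\circ\|_b\le C\sqrt{b+L}$ for $b\ge1$. So for $N=\lceil C\Omega^2\rceil$, this error has $L^4$ norm at most $e^{-\Omega^2}$ at $y=z^\circ$.

Integrate over $\omega$, multiply by $e^{\lambda z^\circ}$, and take $\Omega=O(\sqrt L)$ large enough. This approximates $\varphi(z^\circ)$ within $\gamma$ in $L^2$ by a real combination of the $e^{(\lambda+l\Omega/N)z^\circ}$, with coefficients of size $k^{O(1)}$.

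For real $u\ge0$, the common noise contributes only a scalar factor:
$$\mathbb E[e^{u(\xi+z^\circ)}\mid x]=\mathbb E[e^{u\xi}]\;\mathbb E[e^{uz^\circ}\mid x],\qquad\mathbb Ee^{u\xi}\ge e^{-u}.$$
Absorb these scalars into the coefficients. Finally, after dimension reduction $\|z-\xi-z^\circ\|_4\le Ck\varepsilon_1$. This contributes an error $k^{O(1)}\varepsilon_1\le\gamma$.

**The term $\mathbf 1_{\mathcal P}\varphi(z_A)$.** Replace each $y_i$ by $\hat y_i=\hat w_i\cdot x+\zeta_i+\nu_i'$. Since $|\varphi'(y)|\le(\lambda+\sqrt r)e^{\lambda y}$, this costs $k^{O(1)}\delta_0$ in $L^2$. Integrating the Bonferroni inequalities against $d\varphi$ gives
$$\Big|\varphi(\max_A\hat y_i)-\sum_{1\le|S|<r}(-1)^{|S|+1}\varphi(\min_S\hat y_i)\Big|\le\sum_{|S|=r}\varphi(\min_S\hat y_i),$$
where $S$ ranges over subsets of $A$.

Let $|S|=r$, and let $Z$ be the centered average of the $\zeta_i$ over $S$. On $\mathcal P$ we have $\min_S\hat y_i\le t-3\lambda+Z$. By independence, $\mathbb Ee^{uZ}\le e^{Cu^2/r}$. Apply the bound $\varphi(y)\le e^{\lambda y+u(y-t)+u^2/2r}$ with $u=cr\lambda$. It gives
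$$\|\mathbf 1_{\mathcal P}\,\varphi(\min_S\hat y_i)\|_2\le e^{\lambda t-cr\lambda^2}.$$
By the choice of $r$ and $\lambda$, the sum over at most $k^r$ sets is at most $\gamma$.

In the terms with $|S|<r$, clip $\zeta_i+\nu_i'$ to $[-H,H]$ and round it toward zero to the grid. This costs $k^{O(1)}(e^{-cH^2}+\delta_0)$, which is at most $\gamma$ for suitable $H$ and $\delta_0$. After multiplication by $\mathbf 1_{\mathcal P}$, the conditional mean of each rounded term is a convex combination of features of the second kind. ∎

### 4.3 Proof of Proposition 9

Given $U_{s-1}$, let $X=U_{s-1}\otimes\mathbb R^d$. For each $F\in\mathcal F$, consider the symmetric form
$$M_F(q,q')=\mathbb E\big[F\,\langle H_{2s}(x),q\otimes q'\rangle\big],\qquad q,q'\in X .$$
Choose $\tau=k^{-O(1)}$ so that $\tau\sum|\alpha_F|\le\gamma$, using the bound in Lemma 11. Estimate each $M_F$ by a symmetric matrix, within Frobenius error $\tau$. Let $U_s$ be the span of all eigenvectors of these estimates whose eigenvalue exceeds $\tau$ in absolute value.

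Since $\|M_F\|\le\|F\|_2$,
$$\dim U_s\le\sum_F(1+\|F\|_2/\tau)^2=k^{O(1)},$$
uniformly in $s$. So the construction takes $k^{O(1)}$ time and samples.

Let $q\in X$ be a unit vector orthogonal to $U_s$. Then $|M_F(q,q)|\le2\tau$ for all $F$. Lemma 11 gives $|\mathbb E[W\langle H_{2s},q\otimes q\rangle]|\le C\gamma$. By Lemma 10,
$$\frac12\sum_{j\notin A}\mu_j\langle q,\bar w_j^{\otimes s}\rangle^2\le\mu\Big(Ce^{-\lambda^2}+(C\kappa^{-12})^me^{-c\kappa^6\lambda^2}\Big)\le\frac{\mu\,(\theta\beta)^{2m}}{2m}.$$
The last step holds when $C_1$ is large.

Fix $j\notin A$ with $\mu_j=\mu$. By Pythagoras,
$$\operatorname{dist}(\bar w_j^{\otimes s},U_s)^2\le\operatorname{dist}(\bar w_j^{\otimes(s-1)},U_{s-1})^2+(\theta\beta)^{2m}/m .$$
Sum over $s$. Since $\|w_j\|\le1$, the chain captures $w_j$. ∎

## 5. The lower bound

We hide one sparse regressor among the regressors $\pm e_i$. The noise of the latter is arranged to cancel the hidden regressor's effect on every small set of coordinates. Notation in this section is independent of Sections 2–4.

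### 5.1 Setup

Let $N$ be large, and put
$$T=\sqrt{\log N},\quad m=\lfloor c\log N/\log\log N\rfloor,\quad r=m^2,\quad p=r^{-3},\quad\alpha=1/60 .$$
Take $c$ small enough that every factor $(rt)^{Cm}$ below is at most $e^{t^2}$ for $t\ge T/2$.

Fix a smooth even cutoff $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$, vanishes outside $[-2,2]$, and satisfies $|\chi^{(j)}|\le(Cj)^{2j}$. A standard Gevrey bump has these properties. Let $\gamma$ denote standard Gaussian measure.

The coordinates are $1,\dots,N$ and two auxiliary coordinates $a,b$. Each coordinate $i$ carries regressors $\pm e_i$ with noises $\eta_i^\pm\ge0$. We call this pair *block $i$*.

For $S\subset[N]$ of size $r$, the hidden regressor is $w_S=\alpha r^{-1/2}\sum_{i\in S}e_i$. It has independent $N(1,\alpha^2)$ noise. Centering and (A1) are arranged in §5.6.

For a finite signed measure $\mu$ on the vectors $(\eta_i^\pm)$, define
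$$G_\mu(x,t)=\mu\{\eta:\ \eta_i^\pm\le t\mp x_i\ \text{for all }i\}.$$
This vanishes outside the cone $\|x\|_\infty\le t$, and formulas for it below refer to that cone. If $\mu$ is the noise law, then
$$\Pr(z\le t\mid x)=G_\mu\cdot(1-h),\qquad h=\Phi\big((w_S\cdot x+1-t)/\alpha\big).$$

Define the product $\mu\mu'$ as the image of $\mu\otimes\mu'$ under coordinatewise maximum. Then $G_{\mu\mu'}=G_\mu G_{\mu'}$, the unit is $1=\delta_0$, and products of positive measures are positive.

Call $\mu$ *null* if all its one-dimensional marginals vanish. Marginal distribution functions multiply, so any product with a null factor is null.

Call $x$ *typical* if $\|x\|_\infty>T$ and at most $m$ of $|x_1|,\dots,|x_N|$ exceed $2T$. Since $\Pr(|x_i|>2T)\le2N^{-2}$, the atypical $x$ have probability at most $(2/N)^m$.

### 5.2 Adding mass invisibly

Fix an integer scale $\ell\ge T$, and let
$$F_\ell(y)=\exp\Big(-\frac p\ell\int_y^\infty\chi(u/\ell)\,du\Big),\qquad\tilde F_\ell(y)=\exp\Big(-\frac p\ell\int_y^\infty\chi\big(u/(8\ell)\big)\,du\Big).$$
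On $[0,\infty)$ these are distribution functions with an atom at $0$. Their supports lie in $[0,2\ell]$ and $[0,16\ell]$.

Let $A_i$ be the law under which $\eta_i^\pm$ are independent with distribution $F_\ell$ and all other noises are zero. Define $B_i$ in the same way from $\tilde F_\ell$. Put $\rho=e^{-32p}$. These laws have three properties:

* $B_i\ge\rho A_i$, because $\tilde F_\ell/F_\ell$ is a distribution function whose value at $0$ is at least $e^{-16p}$.
* For $t\le4\ell$, the function $G_{B_i}=\tilde F_\ell(t-x_i)\tilde F_\ell(t+x_i)$ depends only on $t$, because $\tilde F_\ell$ is exponential on $[0,8\ell]$.
* For $0\le l\le m+1$, the measure $A_i^{(l)}:=1+l(A_i-1)$ is a probability measure. For $l\ge1$, it dominates both $(1-4lp)A_i$ and $(1-4lp)\cdot1$.

The *basic laws* of scale $\ell$ are
$$A_aB_iB_b^{\,s}\prod_{j\le N}A_j^{(l)},\qquad1\le i\le N,\quad0\le s\le r,\quad0\le l\le m+1 .$$
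Let $Q_\ell$ be their average, which does not depend on $S$. Let $V_\ell=A_a\prod_{i\in S}A_i$.

**Lemma 12.** There is a null measure $Z_\ell$ with $Z_\ell+N^2Q_\ell\ge\frac12V_\ell$ such that $G_{Z_\ell}(x,\cdot)\equiv0$ for all typical $x$.

*Proof.* Write $S=\{i_1,\dots,i_r\}$, and define
$$K=\prod_{u\le r}(\rho A_{i_u})+\sum_{s=1}^r\Big(\prod_{u<s}\rho A_{i_u}\Big)(B_{i_s}-\rho A_{i_s})B_b^{\,r-s},$$
$$R=\sum_{l=0}^{m+1}(-1)^l\binom{m+1}l\prod_{j\in[N]\setminus S}A_j^{(l)},\qquad Z_\ell=A_a(K-B_b^{\,r})R .$$
Here $K$ is a probability measure. The measures $K-B_b^r$ and $R$ have total mass zero and involve disjoint blocks, so $Z_\ell$ is null.

For $t\le4\ell$, all the $G_{B_i}$ coincide. The sum defining $K$ then telescopes, giving $G_K=G_{B_b}^r$.

For $t>4\ell$ and typical $x$, at most $m$ of the $G_{A_j}$ with $j\le N$ differ from $1$. So $\prod_j(1+l(G_{A_j}-1))$ has degree at most $m$ in $l$. Its $(m+1)$st difference vanishes, which means $G_R=0$. Thus $G_{Z_\ell}=0$ in both cases.

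One term of $Z_\ell$ is $A_aK\ge\rho^rV_\ell\ge\frac12V_\ell$. Expand the others using the $r+1$ summands of $K$. Apart from its sign and binomial coefficient, each is at most $4$ times a basic law, by the third property above. Together they are at most $C2^mr^2mN\,Q_\ell\le N^2Q_\ell$ in absolute value. ∎

### 5.3 Cancelling low-order marginals

An *environment* $E$ is a product of at most $m$ basic laws of any scales, possibly the empty product. The blocks are independent under $E$. Write $E=E_SE'$, where $E_S$ involves the blocks in $S$ and $E'$ involves the others.

Since $rm^2p\to0$, we have $E_S\ge\frac12\cdot1$. Write $G_{E_S}=g=\prod_{i\in S}g_i(x_i,t)$. Then $\frac12\le g\le1$ on the cone.

**Lemma 13.** For each environment $E$ there is a null measure $d_E$ with $|d_E|\le\sum_{\ell\ge T}e^{-5\ell^2}V_\ell$ and the following properties. The function $G_{d_E}=D(x_S,t)$ satisfies $|D|,|\partial_tD|\le e^{-100t^2}$. For $t\ge T$, $U\subset S$ with $|U|\le m$, and $x_U\in[-t,t]^U$,
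$$\int_{[-t,t]^{S\setminus U}}\big((g+D)(1-h)-g\big)\,d\gamma=0.\tag{6}$$

*Proof.* Consider functions on the region $\{t\ge1,\ \|x_S\|_\infty\le3t\}$. Let $\|f\|$ be the supremum of the absolute values of all derivatives of order at most $m+2$. The formulas for $F_\ell$ and $\tilde F_\ell$ extend $g$ smoothly to this region. The product rule gives $\|g\|\le r^{Cm}$.

Let $\mathbb E_t[\,\cdot\mid x_U]$ average the coordinates in $S\setminus U$ over the Gaussian conditioned on $[-t,t]$.

*Claim.* For $|U|\le m$ and $t\ge T/2$, every derivative of order at most $m+2$ satisfies
$$\big|\partial\,\mathbb E_t[hf\mid x_U]\big|\le(rt)^{Cm}e^{-150t^2}\|f\|.\tag{7}$$

To see this, substitute $x_i=ty_i$ for $i\in S\setminus U$. The density of $y\in[-1,1]^{S\setminus U}$ changes by a bounded factor when $t$ moves in a complex disc of radius $1/(10rt)$. By Cauchy's estimate, its $j$th derivative in $t$ is at most $Cj!\,(10rt)^j$ times the density.

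Next, since $|U|\le\sqrt r$, the argument $u$ of $\Phi$ in $h$ satisfies
$$u\le X+3t-60(t-1)\le X-30t,\qquad X=r^{-1/2}\sum_{i\in S\setminus U}x_i .$$
We have $\mathbb E_te^{sX}\le e^{s^2/2}$, and $|\Phi^{(j)}(u)|\le j!\,e^{su+s^2}$ for all $j,s\ge0$. Taking $s=10t$ and applying the product and chain rules proves (7).

Let $\Pi_t$ be the orthogonal projection, under $\mathbb E_t$, onto sums of functions of at most $m$ coordinates. The Efron–Stein decomposition gives
$$\Pi_tf=\sum_{|U|\le m}c_U\,\mathbb E_t[f\mid x_U],$$
with constants satisfying $\sum|c_U|\le(2r+2)^m$. By (7), the operator
$$\mathcal Tf=(1-\chi(2t/T))\,\Pi_t(hf)$$
has norm at most $1/2$. Put $D=\sum_{j\ge1}\mathcal T^jg$, so that $D=\mathcal T(g+D)$. For $t\ge T$ this gives $\Pi_t\big(D-h(g+D)\big)=0$, which is (6).

Also $D=\sum_{|U|\le m}D_U(x_U,t)$. Each $D_U$ vanishes for $t\le T/2$, and its derivatives of order at most $m+2$ are bounded by $(rt)^{Cm}e^{-150t^2}$.

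It remains to realize $D_U$ by a signed measure. For nonnegative variables $y_a^+$, $y_a^-$ and $(y_i^+)_{i\in U}$, set $t=(y_a^++y_a^-)/2$ and
$$\Gamma_U(y)=D_U\big((t-y_i^+)_{i\in U},\,t\big)\prod_{i\in U}\chi\big(y_i^+/(2t)\big).$$
This is the distribution function of a signed measure $d_U$ under which all other noises are zero. On the face where exactly the variables in a set $J$ are positive, $d_U$ has density $\partial_J\Gamma_U$. Substituting $y_i^\pm=t\mp x_i$ shows that $G_{d_U}=D_U$ on the cone. Since $\Gamma_U\to0$ as either $y_a^+$ or $y_a^-$ tends to infinity, $d_U$ is null.

Put $d_E=\sum_Ud_U$. At a point of its support with parameter $t$, all coordinates are at most $\ell:=\lceil4t\rceil\le5t$. On the same face, $V_\ell$ has density at least $\frac12(p/\ell)^{m+2}$ there. The ratio of the two densities is at most $(rt)^{Cm}e^{-150t^2}\le e^{-5\ell^2}$. ∎

### 5.4 The noise law

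Put
$$Q=\sum_{\ell\ge T}e^{-4\ell^2}N^2Q_\ell,\qquad Z=\sum_{\ell\ge T}e^{-4\ell^2}Z_\ell .$$
Then $Q$ has mass at most $1/N$. By Lemmas 12 and 13, $Q+Z\ge2|d_E|$ for every environment $E$.

Expand $Q^j=\sum_E\pi_j(E)E$, with nonnegative weights that do not depend on $S$. Define
$$\mu_0=\sum_{j=0}^mQ^j,\qquad\mu_S=1+\sum_{j<m}\sum_E\pi_j(E)\big[E(Q+Z)+E'd_E\big].$$
Each bracket is a positive measure, because $E\ge\frac12E'$.

The difference $\mu_S-\mu_0$ is null. So the two measures have the same one-dimensional marginals and the same mass $\Lambda\in[1,2]$.

Let $P_S$ be the law of $(x,z)$ with noise $\mu_S/\Lambda$ and the hidden regressor $w_S$. Let $P_0$ be the law with noise $\mu_0/\Lambda$ and no hidden regressor.

### 5.5 Queries rarely distinguish $P_S$ from $P_0$

Let $f_{E,S}=\big((g+D)(1-h)-g\big)/g$. For typical $x$ we have $G_Z=0$, and hence
$$G_{\mu_S}(1-h)-G_{\mu_0}=\sum_{j<m}\sum_E\pi_j(E)\,G_Ef_{E,S}\;-\;h\,G_{Q^m}.$$
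For every $x$, the function $G_Ef_{E,S}$ has total variation at most $3$ in $t$. The last term has variation at most $2N^{-m}$. So for any query $q$,
$$\mathbb E_{P_S}q-\mathbb E_{P_0}q=\Lambda^{-1}\sum_{j<m}\sum_E\pi_j(E)\,\vartheta_{E,S}+e_S,\qquad|e_S|\le C(2/N)^m,\tag{8}$$
where, by the product rule,
$$\vartheta_{E,S}=\mathbb E_{P_E}\big[q\,f_{E,S}\mathbf 1_{z>T}\big]+\int_T^\infty\mathbb E_\gamma\big[q\,G_E\,\partial_tf_{E,S}\big]\,dt .$$
Here $P_E$ is the law of $(x,z)$ with noise $E$ and no hidden regressor.

Let $\lambda_t$ be the probability measure proportional to $G_E(x,t)\,d\gamma$. It is a product measure that does not depend on $S$. By (6), $f_{E,S}$ has conditional mean zero under $\lambda_t$ given any $m$ coordinates.

The derivative $\partial_tf_{E,S}$ has conditional mean zero given any $m-1$ coordinates. Indeed, for $|U|<m$, differentiate in $t$ the identity
$$\int_{[-t,t]^{S\setminus U}}f_{E,S}\prod_{i\in S\setminus U}g_i\,d\gamma=0 .$$
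Every term in which the derivative falls on $g_i$, or on the limits of $x_i$, vanishes by the identity for $U\cup\{i\}$.

Now suppose $|S\cap S'|<m$. Conditioning on $x_{S'}$ shows that $\partial_tf_{E,S}$ and $\partial_tf_{E,S'}$ are orthogonal in $L^2(G_E\,d\gamma)$.

Under $P_E$, condition on $z=t$, on the winning block $i$, and on $x_i$. The other coordinates then have their law under $\lambda_t$. Conditioning further on $x_{S'}$ fixes at most $m$ coordinates of $S$. So $f_{E,S}\mathbf 1_{z>T}$ and $f_{E,S'}\mathbf 1_{z>T}$ are orthogonal in $L^2(P_E)$.

Choose a prime $v\in[N/(2r),N/r]$. The graphs of polynomials of degree less than $m$ over $\mathbb F_v$, evaluated at $r$ fixed points, give a family $\mathcal S$ of $v^m\ge N^{m/2}$ subsets of $[N]$. They have size $r$ and pairwise intersections smaller than $m$. This is the Nisan–Wigderson design.

Since $f_{E,S}=(1-h)D/g-h$, we have $|f_{E,S}|\le2$ and $\|\partial_tf_{E,S}\|_{L^2(G_Ed\gamma)}\le e^{-t}$ for $t\ge T$. The inequalities of Bessel and Minkowski now give
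$$\sum_{S\in\mathcal S}\vartheta_{E,S}^2\le9 .$$
The weights in (8) sum to at most one, so the main term in (8) obeys the same bound.

Let $\tau=N^{-m/8}$. For each query, at most $36/\tau^2$ sets $S\in\mathcal S$ have $|\mathbb E_{P_S}q-\mathbb E_{P_0}q|>\tau$.

Fix the algorithm's randomness, and answer its first $N^{m/8}$ queries according to $P_0$. These answers are valid for all but $36N^{3m/8}=o(|\mathcal S|)$ sets. So the algorithm identifies a uniformly random $S\in\mathcal S$ with probability $o(1)$.

### 5.6 Meeting the assumptions

The marginals of $\mu_S/\Lambda$ do not depend on $S$. They satisfy
$$\Pr(\eta_i^\pm>y)\le C\exp\big(-2\max\{T,y/16\}^2\big)\qquad(y\ge0).$$
Choose constants $b_i^\pm\in[0,1]$, independent of $S$, with $\mathbb E\max(\eta_i^\pm,b_i^\pm)=1$. Add a new Gaussian coordinate $x_*$, and replace $z$ by
$$\max\Big\{z,\ \max_{i,\pm}(\pm x_i+b_i^\pm)\Big\}-1+x_* .$$
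This transformation does not depend on $S$. So queries to the new model can be simulated by queries to the old one.

The new model has $n=N+3$ and $k=2N+5$. Its noise is centered and satisfies (A2) with an absolute constant $B$. Its regressors are $e_*\pm e_i$ and $e_*+w_S$.

Their squared norms are at least $1+\alpha^2$, and their pairwise inner products lie in $[0,1+\alpha/m]$. So (A1) holds with $\Delta^2=\alpha^2/2$.

Finally, for $S\in\mathcal S$ the vectors $w_S$ are at distance at least $\alpha$ from each other and from every $\pm e_i$. Recovery within $\varepsilon=\alpha/3$ therefore identifies $S$. This proves **Theorem 3**. ∎
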